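\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\St}{\mathbb{S}^n_\theta}
\newcommand{\Hs}{\overline{\mathbb{R}^{n+1}_+}}
\newcommand{\n}{\bar\nabla}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[A sharp capillary Christoffel-Minkowski theorem]{A sharp existence theorem for the capillary Christoffel-Minkowski problem}
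\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Ivaki and Scheuer solved the capillary Christoffel-Minkowski problem $\sigma_k=\phi$ for acute angles when $\phi^{-1/k}$ is smooth and spherically convex, and either satisfies a Robin boundary condition, or is even and satisfies a Robin inequality. We prove that for $\theta\in(0,\pi/2]$ the inequality is enough, with no assumption of symmetry or smoothness: subject to the necessary balancing condition, $\phi^{-1/k}$ may be any positive support function of a compact convex set in the half-space. The principal radii of the solution are bounded from above and below in terms of $n$, $\theta$, $\min\phi$ and $\max\phi$ alone, and the same estimate holds in the theorem of Guan and Ma for closed hypersurfaces. The constants in the hypotheses and the range of angles are optimal. In particular, for every obtuse angle both this theorem and the existence theorem for the capillary Minkowski problem fail.
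\end{abstract}

\maketitle

\section{Introduction}

In its regular form, the Christoffel-Minkowski problem asks which positive functions $\phi$ on $\Sp^n$ occur as the $k$-th elementary symmetric function $\si_k$ of the principal radii of a closed, strictly convex hypersurface. The condition $\int_{\Sp^n}\phi\,x\,d\si=0$ is necessary. For $k=n$, the Minkowski problem, it is also sufficient; see \cite{Sch14}. The case $k=1$ was settled by Firey \cite{Fir67} and Berg \cite{Ber69}.

For $1<k<n$, Firey \cite{Fir70} treated hypersurfaces of revolution. Guan and Ma \cite{GM03}, with a complement by Sheng, Trudinger and Wang \cite{STW04}, found a sufficient condition for general smooth data, namely that $\phi^{-1/k}$ be a support function. The convexity of the solution comes from a constant rank theorem; see \cite{BIS23} for a viscosity proof and \cite{SW20} for a quantitative result of this type. Guan and Xia \cite{GX18} asked for a lower bound on the radii that avoids the constant rank theorem, and Ivaki \cite{Iva19} gave a partial answer under a strict convexity assumption. Very recently, variational criteria for a measure to be an area measure were found by Hu and Xiong, by Mussnig and Ulivelli \cite{MU26}, and by Dare, Hug and Kiderlen \cite{DHK26}, and Xi obtained solutions in the sense of measures for continuous densities under a condition extending that of Guan and Ma. We refer to \cite{DHK26} for an account of these works.

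The capillary counterpart of the Minkowski problem was posed by Mei, Wang and Weng \cite{MWW25a}, who solved it for contact angles up to $\pi/2$. The case $k<n$ was taken up by Hu, Ivaki and Scheuer \cite{HIS25} and by Mei, Wang and Weng \cite{MWW25b}. For $L_p$, dual and Orlicz variants, see \cite{LL26,MWZ26} and their references.

Throughout, $n\geq2$, $x=(x',x_{n+1})$ denotes a point of $\R^{n+1}$, and $E=(0,1)$. Let $\theta\in(0,\pi)$. A \emph{strictly convex capillary hypersurface} is a compact $C^2$ hypersurface $\Sigma\subset\Hs$ with positive definite second fundamental form which, together with $\partial\R^{n+1}_+$, bounds a convex body $\widehat\Sigma$, and whose outer unit normal satisfies $\ip{\nu}{E}=\cos\theta$ along $\partial\Sigma\subset\partial\R^{n+1}_+$. Its Gauss image is the cap
\[
\St=\{x\in\Sp^n:\ x_{n+1}\geq\cos\theta\}.
\]
We work on $\St$, which differs from the cap $\mathcal C_\theta$ of \cite{HIS25} by a vertical translation. Let $\bar g$, $\n$ and $d\si$ be the round metric, connection and measure, let $\mu$ be the outer conormal of $\partial\St$, and put $\tau[s]=\n^2s+s\bar g$. In terms of the support function $s$ of $\Sigma$, the problem reads as follows.

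\begin{question}
For which positive functions $\phi$ on $\St$ is there a solution $s\in C^2(\St)$ of
\begin{equation}\label{CM}
\si_k(\tau[s])=\phi\ \text{ and }\ \tau[s]>0\ \text{ in }\St,\qquad \n_\mu s=\cot\theta\,s\ \text{ on }\partial\St\,?
\end{equation}
\end{question}

A necessary condition is that $\phi$ be \emph{balanced}, that is, $\int_{\St}\phi\,x'\,d\si=0$. This holds if $\phi$ is \emph{even}, by which we mean $\phi(-x',x_{n+1})=\phi(x',x_{n+1})$. The known sufficient conditions involve the inequalities
\begin{equation}\label{GM}
\tau[\phi^{-\frac1k}]\geq0\ \text{ in }\St,\qquad \n_\mu\phi^{-\frac1k}\leq\cot\theta\,\phi^{-\frac1k}\ \text{ on }\partial\St.
\end{equation}

\begin{thm}[{\cite[Thms. 1.2, 1.3]{HIS25}}]\label{thm:HIS}
Let $\theta\in(0,\frac\pi2)$ and $1\leq k<n$, and let $0<\phi\in C^\infty(\St)$ be balanced and satisfy \eqref{GM}. Assume in addition that $\phi$ is even, or that the boundary inequality in \eqref{GM} is an equality everywhere. Then \eqref{CM} has a smooth solution.
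\end{thm}

In \cite[Thm. 1.1]{MWW25b}, where $\theta\leq\pi/2$ and $\phi\in C^2$, it is assumed instead that $\phi$ can be joined to $1$ by a path of positive balanced functions $\phi_a$ with $\tau[\phi_a^{-1/k}]\geq0$ and $\n_\mu\phi_a^{-1/k}\leq0$. Our main theorem removes all of these additional assumptions, as well as the differentiability of $\phi$.

\begin{thm}\label{thm:main}
Let $\theta\in(0,\frac\pi2]$ and $1\leq k<n$. Suppose that $\phi:\St\to(0,\infty)$ has the following properties:
\begin{enumerate}
\item $\phi$ is balanced;
\item $\phi^{-1/k}$ is the restriction to $\St$ of the support function of a compact convex subset of $\Hs$. For $\phi\in C^2(\St)$, this is equivalent to \eqref{GM}.
\end{enumerate}
Then there is a strictly convex capillary hypersurface, unique up to horizontal translations, whose support function $s$ solves \eqref{CM}. We have $s\in C^{2,\alpha}(\St)$ for all $\alpha\in(0,1)$, and $s$ is smooth if $\phi$ is smooth. Moreover,
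\begin{equation}\label{radii}
C^{-1}\bar g\leq\tau[s]\leq C\bar g,
\end{equation}
where $C$ depends only on $n$, $\theta$, $\min\phi$ and $\max\phi$.
\end{thm}

The convex set in (2) may be a polytope, in which case $s$ need not be $C^3$. The estimates in \cite{HIS25,MWW25b} use two derivatives of $\phi$. Since \eqref{radii} uses none, existence persists in a uniform H\"older neighbourhood of the data above, where neither inequality in \eqref{GM} has to hold.

\begin{cor}\label{cor:nbhd}
Let $\theta$ and $k$ be as in Theorem \ref{thm:main}, and let $\alpha\in(0,1)$, $\Lambda\geq1$. There is $\ep=\ep(n,\theta,\alpha,\Lambda)>0$ such that \eqref{CM} is solvable for every balanced function whose $C^\alpha$ distance to some $\phi$ satisfying (1), (2) and $\Lambda^{-1}\leq\phi\leq\Lambda$ is less than $\ep$.
\end{cor}

The a priori estimate behind \eqref{radii} involves neither a constant rank theorem nor a compactness argument. It applies to closed hypersurfaces too, and thereby answers the question of Guan and Xia; for the $L_p$ equation, see Remark \ref{rem:Lp}.

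\begin{thm}\label{thm:closed}
Let $1\leq k<n$ and $\phi:\Sp^n\to(0,\infty)$. Suppose that $\phi^{-1/k}$ is a support function and $\int_{\Sp^n}\phi\,x\,d\si=0$. Then $\si_k(\tau[s])=\phi$ has a solution which lies in $C^{2,\alpha}(\Sp^n)$ for all $\alpha\in(0,1)$ and satisfies \eqref{radii} with $C$ depending only on $n$, $\min\phi$ and $\max\phi$.
\end{thm}

Here the existence of a solution in the sense of measures is known, cf. \cite[Thm. 1.4]{DHK26}; the new assertions are the regularity and the estimate.

We turn to the sharpness of Theorem \ref{thm:main}. In Proposition \ref{prop:obstr} we show that, for every $\theta\in(0,\pi)$ and $1\leq k\leq n$, the solvability of \eqref{CM} forces
\begin{equation}\label{nec}
\int_{\St}\phi\,x_{n+1}\,d\si>0,\qquad (n-k)\int_{\St}\phi\,x_{n+1}\,d\si<\sin\theta\int_{\partial\St}\phi.
\end{equation}
The second inequality implies that neither condition in \eqref{GM} can be relaxed by a fixed amount.

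\begin{thm}\label{thm:sharp}
Let $\theta\in(0,\frac\pi2]$, $1\leq k<n$ and $\ep>0$. For each of the conditions
\begin{enumerate}
\item[(a)] $\tau[\psi]\geq0$ and $\n_\mu\psi\leq(\cot\theta+\ep)\psi$,
\item[(b)] $\tau[\psi]\geq-\ep\psi\bar g$ and $\n_\mu\psi=\cot\theta\,\psi$,
\end{enumerate}
there is a rotationally symmetric function $0<\psi\in C^\infty(\St)$ which satisfies it and for which \eqref{CM} with $\phi=\psi^{-k}$ has no solution.
\end{thm}

Mei, Wang and Weng \cite[Sec. 1.2]{MWW25b} expected their existence results to remain true for $\theta>\pi/2$; see also \cite[Sec. 5.5]{MWZ26}. The first inequality in \eqref{nec}, which is vacuous for $\theta\leq\pi/2$, is an obstruction to this. The failure persists even if \eqref{nec} is added to the hypotheses.

\begin{thm}\label{thm:obtuse}
Let $\theta\in(\frac\pi2,\pi)$ and $1\leq k\leq n$. There is an even function $0<\phi\in C^\infty(\St)$ satisfying \eqref{nec} and
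\[
\tau[\phi^{-\frac1k}]>0,\qquad\n_\mu\phi^{-\frac1k}=\cot\theta\,\phi^{-\frac1k},
\]
for which \eqref{CM} has no solution.
\end{thm}

The path $(1-a+a\phi^{-1/k})^{-k}$ joins this $\phi$ to $1$ in the sense of \cite{MWW25b}. Hence Theorem \ref{thm:HIS}, \cite[Thm. 1.1]{MWW25b} and, by the case $k=n$, the solution of the capillary Minkowski problem \cite[Thm. 1.1]{MWW25a} do not extend to any obtuse angle. We do not obtain a characterization of all solvable $\phi$: the hypotheses of Theorem \ref{thm:main} are sharp in the sense just described, but by Corollary \ref{cor:nbhd} they are not necessary.

The main work lies in the lower bound for the smallest radius $\la_1$. We prove a Jacobi inequality for $b=-\log\la_1$ in which the second derivatives of $\phi$ enter only through the sign of $\tau[\phi^{-1/k}]$. The boundary inequality in \eqref{GM} allows us to integrate it, which bounds $\n b$ in $L^1$. An Aleksandrov-Bakelman-Pucci argument then shows that $b$ is close to its maximum on a set of definite measure. Although the equation is not known to be uniformly elliptic at this stage, it is so at the contact points. The use of integrated Jacobi inequalities follows Warren and Yuan \cite{WY09}. Closest to our argument is the work of Zhou and Zhu \cite{ZZ26}, who combine a Jacobi inequality, integral bounds and a contact set argument to bound the inverse Hessian of convex solutions of the $k$-Hessian equation in Euclidean domains. The boundary computation is a quantitative form of the one in \cite[Sec. 3]{HIS25}. The homotopy is obtained by recentring, as in \cite{HIS25}, where a reflection argument of Guan and Ni \cite{GN17} is adapted. Our observation is that this argument needs only that the convex set lie in the half-space.

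\section{Capillary functions and integral identities}\label{sec:prelim}

In this section $\theta\in(0,\pi)$ and $1\leq k\leq n$, unless stated otherwise. We use polar coordinates $x=(\sin t\,\omega,\cos t)$ with $\omega\in\Sp^{n-1}$, so that $\mu=\partial_t$. Integrals without a domain are taken over $\St$ with respect to $d\si$. We identify $u\in C^2(\St)$ with its one-homogeneous extension to the cone over $\St$. Then $Du=\n u+ux$, the restriction of $D^2u$ to $x^\perp$ is $\tau[u]$, and
\begin{equation}\label{vertical}
D_{n+1}u=-\sin\theta\,(\n_\mu u-\cot\theta\,u)\quad\text{on }\partial\St.
\end{equation}
We call $u$ a \emph{capillary function} if this quantity vanishes. Examples are the horizontal linear functions $\ip{z}{x'}$ and the positive function $\ell=1-\cos\theta\,x_{n+1}$, for which $\tau[\ell]=\bar g$.

By \cite[Lem. 2.4, Prop. 2.6]{MWWX24}, see also \cite[Thm. 2.5]{HIS25}, the support functions of strictly convex capillary hypersurfaces are exactly the capillary functions $s$ with $\tau[s]>0$. We have $\Sigma=Ds(\St)$, the eigenvalues $\la_1\leq\dots\leq\la_n$ of $\tau=\tau[s]$ are the principal radii, and the base $\Omega=\widehat\Sigma\cap E^\perp\subset\R^n$ has the support function
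\[
h(\omega)=\frac{s(\sin\theta\,\omega,\cos\theta)}{\sin\theta}.
\]
If $0\in\inte\Omega$, then $s>0$.

Greek indices refer to an orthonormal frame of $\partial\St$. For any capillary function $s$, \eqref{vertical} gives $Ds(\sin\theta\,\omega,\cos\theta)=(Dh(\omega),0)$. Differentiating in $\omega$, we get
\begin{equation}\label{bdry1}
\tau_{\alpha\mu}=0,\qquad\tau_{\alpha\beta}=\frac{\tau'[h]_{\alpha\beta}}{\sin\theta}\quad\text{on }\partial\St,
\end{equation}
where $\tau'$ is the operator $\tau$ of $\Sp^{n-1}$. If $s\in C^3$, then $\n\tau$ is totally symmetric, and a tangential derivative of $\tau_{\alpha\mu}=0$ yields, as in \cite[Sec. 3]{HIS25},
\begin{equation}\label{bdry2}
\n_\mu\tau_{\alpha\beta}=\cot\theta\,(\tau_{\mu\mu}\delta_{\alpha\beta}-\tau_{\alpha\beta})\quad\text{on }\partial\St.
\end{equation}

Put $T^{ij}=\partial\si_k/\partial\tau_{ij}$. We have $T^{ij}\tau_{ij}=k\si_k$ and $\tr T=(n-k+1)\si_{k-1}$. In an eigenbasis of $\tau$, $T^{ii}=\si_{k-1}(\la|i)$, where $(\la|i)$ means that $\la_i$ is omitted. The tensor $T$ is divergence free, and $T^{\alpha\mu}=0$ on the boundary. Hence, for $u,v\in C^2(\St)$,
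\begin{equation}\label{green}
\int T^{ij}\big(u\,\tau[v]_{ij}-v\,\tau[u]_{ij}\big)=\int_{\partial\St}T^{\mu\mu}\big(u\n_\mu v-v\n_\mu u\big).
\end{equation}
This remains true if the capillary function $s$ is only $C^2$. Indeed, the even reflection of $s/\ell$ across $\{t=\theta\}$ is $C^2$, and mollifying it shows that $s$ is a $C^2$ limit of smooth capillary functions. Taking $(u,v)=(x_i,s)$, $(\ell,s)$ and $(x_{n+1},1)$, we see that $\si_k(\tau[s])$ is balanced and that
\begin{equation}\label{mink}
k\int\ell\si_k=(n-k+1)\int s\si_{k-1},\qquad\int x_{n+1}\tr T=\sin\theta\int_{\partial\St}T^{\mu\mu}.
\end{equation}
We write $\si_k(\cdot,\dots,\cdot)$ for the polarization of $\si_k$. Polarizing \eqref{green} shows that the integral $\int u_0\,\si_k(\tau[u_1],\dots,\tau[u_k])$ is symmetric in the capillary functions $u_0,\dots,u_k$.

\begin{prop}\label{prop:obstr}
If $s$ solves \eqref{CM}, then \eqref{nec} holds. More precisely,
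\begin{equation}\label{base}
\int\phi\,x_{n+1}=c_{n,k}\sin^{n-k}\theta\;V_k(\Omega),
\end{equation}
where $c_{n,k}>0$ and $V_k$ is the $k$-th intrinsic volume.
\end{prop}

\begin{proof}
By \eqref{green} with $(u,v)=(x_{n+1},s)$ and by \eqref{bdry1},
\[
k\int\phi\,x_{n+1}=\frac1{\sin\theta}\int_{\partial\St}s\,T^{\mu\mu}=\sin^{n-k}\theta\int_{\Sp^{n-1}}h\,\si_{k-1}(\tau'[h]),
\]
which is \eqref{base}. The second inequality in \eqref{nec} is trivial for $k=n$. For $k<n$, the second identity in \eqref{mink}, with $k+1$ in place of $k$, gives
\[
(n-k)\int\phi\,x_{n+1}=\sin\theta\int_{\partial\St}\si_k(\tau_{\alpha\beta})<\sin\theta\int_{\partial\St}\phi.\qedhere
\]
\end{proof}

The next lemma also follows from the Aleksandrov-Fenchel inequality of \cite{MWWX24}, as in \cite[Sec. 5]{HIS25}. We need it for $C^2$ solutions and all angles, so we include the classical argument.

\begin{lemma}\label{lem:unique}
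Let $s$ solve \eqref{CM}, and let $v$ be a capillary function such that either $s+v$ also solves \eqref{CM}, or $T^{ij}\tau[v]_{ij}=0$. Then $v$ is a horizontal linear function.
\end{lemma}

\begin{proof}
If $k=1$, then in both cases $v$ is harmonic in the cone. Thus the zero-homogeneous function $D_{n+1}v$ is harmonic on $\St$. It vanishes on the boundary, hence everywhere. Therefore $v(E)=0$ and $v(x)=\lim_{r\to\infty}v(x',r)=\ip{Dv(E)}{(x',0)}$.

Let $k\geq2$. For symmetric matrices $A>0$ and $B$, Aleksandrov's inequality for mixed discriminants \cite[Sec. 5.5]{Sch14} states that
\[
\si_k(B,A,\dots,A)^2\geq\si_k(B,B,A,\dots,A)\,\si_k(A),
\]
with equality only if $B\in\R A$. So $\si_k^{1/k}$ is strictly concave in non-radial directions. In particular, if $B>0$ and $\si_k(B)=\si_k(A)$, then $\si_k(B,A,\dots,A)\geq\si_k(A)$, with equality only if $B=A$.

We may assume $s>0$ and, in the first case, $\tilde s=s+v>0$. In that case
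\[
\int\tilde s\phi=\int s\,\si_k(\tau[\tilde s],\tau,\dots,\tau)\geq\int s\phi.
\]
Exchanging $s$ and $\tilde s$ gives equality, so $\tau[v]=0$. In the second case, $\si_k(\tau[v],\tau[v],\tau,\dots,\tau)\leq0$, with equality only where $\tau[v]=0$, while
\[
\int s\,\si_k(\tau[v],\tau[v],\tau,\dots,\tau)=\int v\,\si_k(\tau[v],\tau,\dots,\tau)=0.
\]
Again $\tau[v]=0$. Thus $v$ is linear, and it is horizontal by \eqref{vertical}.
\end{proof}

For $\theta\leq\pi/2$, let $\mathcal S$ be the set of positive functions on $\St$ which are restrictions of support functions $h_L$ of compact convex sets $L\subset\Hs$. The set $\mathcal S$ is convex, and it contains $1$, as we see by taking the unit half-ball for $L$.

\begin{lemma}\label{lem:class}
Let $\theta\in(0,\frac\pi2]$. A positive $\psi\in C^2(\St)$ lies in $\mathcal S$ if and only if $\tau[\psi]\geq0$ and $\n_\mu\psi\leq\cot\theta\,\psi$. If $\psi=h_L|_{\St}\in\mathcal S$, then $|y|\leq\max\psi/\sin\theta$ for all $y\in L$. In particular, this number is a Lipschitz constant for $\psi$.
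\end{lemma}

\begin{proof}
If $L\subset\Hs$, then $h_L$ is convex and non-decreasing in $x_{n+1}$, which gives the two inequalities by \eqref{vertical}. Conversely, if they hold, then $\psi$ is convex on the convex cone over $\St$, so it is the support function of $L=\conv D\psi(\St)$ there. The function $D_{n+1}\psi$ is non-negative on the boundary of the cone and non-decreasing along vertical lines. Hence $L\subset\Hs$. Finally, for each $y\in\Hs$ there is $x\in\St$ with $\ip xy\geq|y|\sin\theta$.
\end{proof}

\section{A Jacobi inequality}\label{sec:jacobi}

In this section and the next, $M$ is either $\Sp^n$ or $\St$ with $\theta\in(0,\frac\pi2]$, and integrals are taken over $M$. We assume that $s\in C^\infty(M)$ satisfies $\tau=\tau[s]>0$ and $\si_k(\tau)=\phi=\psi^{-k}$, where for some $\Lambda\geq1$
\begin{equation}\label{H1}
\Lambda^{-1}\leq\psi\leq\Lambda,\qquad|\n\psi|\leq\Lambda,\qquad\tau[\psi]\geq-\Lambda\tau[s].
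\end{equation}
If $M=\St$, we also assume
\begin{equation}\label{H2}
\n_\mu s=\cot\theta\,s,\qquad\n_\mu\psi\leq\cot\theta\,\psi\quad\text{on }\partial M.
\end{equation}
The letters $c,C,C_1$ denote positive constants that depend only on $n$, $\Lambda$ and, for the cap, $\theta$. By Maclaurin's inequalities, $\si_{k-1}\geq c$ and $\si_n\leq C$.

Let $b=-\log\la_1$. In a local orthonormal frame, $b$ is the maximum of the functions $-\log(\tau_{ij}\xi^i\xi^j)$ over constant unit vectors $\xi$. Hence $b$ is Lipschitz and semiconvex, and it has a second order expansion almost everywhere.

\begin{thm}[Jacobi inequality]\label{thm:jacobi}
Almost everywhere in $M$,
\[
T^{ij}\n^2_{ij}b\geq\frac1{2k}T^{ij}\n_ib\,\n_jb-C_1\tr T.
\]
\end{thm}

\begin{proof}
Fix an interior point at which $\la_1$ has a second order expansion. Choose an orthonormal eigenbasis of $\tau$ there, and let $m$ be the multiplicity of $\la_1$. By \cite[Lem. 5]{BCD17}, applied to the Taylor polynomial of $\la_1$ minus an arbitrarily small positive definite quadratic term,
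\begin{gather}
\n_i\tau_{jl}=\n_i\la_1\,\delta_{jl}\quad\text{for }j,l\leq m,\label{BCD1}\\
\n^2_{ii}\la_1\leq\n^2_{ii}\tau_{11}-2\sum_{l>m}\frac{(\n_i\tau_{1l})^2}{\la_l-\la_1}.\label{BCD2}
\end{gather}
Put $y_i=\n_1\tau_{ii}/\la_i$. By \eqref{BCD1} and the symmetry of $\n\tau$, we have $y_1=-\n_1b$ and $y_l=0$ for $2\leq l\leq m$.

\emph{Step 1.} We differentiate the equation twice and use $\n^2_{ii}\tau_{11}=\n^2_{11}\tau_{ii}+\la_1-\la_i$. With the convention $\si_{-1}=0$, this gives
\[
T^{ii}\n^2_{ii}\tau_{11}=\n^2_{11}\phi-k\phi+\la_1\tr T-\sum_{i\neq l}\si_{k-2}(\la|il)\big(\la_i\la_ly_iy_l-(\n_1\tau_{il})^2\big).
\]
Let $i<l$. If $l\leq m$, then $\n_1\tau_{il}=0$. If $l>m$, then $2\si_{k-2}(\la|il)(\n_1\tau_{il})^2$ is absorbed by the term with indices $(i,l)$ in \eqref{BCD2}, because $T^{ii}\geq\la_l\si_{k-2}(\la|il)$. Of the remaining terms in the sum in \eqref{BCD2}, we keep those with $i=l$. Thus
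\[
T^{ii}\n^2_{ii}\la_1\leq\n^2_{11}\phi-k\phi+\la_1\tr T-\sum_{i\neq l}\si_{k-2}(\la|il)\la_i\la_ly_iy_l-2\sum_{l\geq2}T^{ll}\la_ly_l^2.
\]
For a subset $I\subset\{1,\dots,n\}$ with $k$ elements, set
\[
\la_I=\prod_{i\in I}\la_i,\qquad Q_I(y)=\Big(\sum_{i\in I}y_i\Big)^2+\sum_{i\in I}y_i^2.
\]
Since $T^{ll}\la_l=\sum_{I\ni l}\la_I$ and $\si_{k-2}(\la|il)\la_i\la_l=\sum_{I\ni i,l}\la_I$, the last inequality becomes
\begin{equation}\label{J1}
T^{ii}\n^2_{ii}\la_1\leq\n^2_{11}\phi-k\phi+\la_1\tr T+2T^{11}\la_1y_1^2-\sum_I\la_IQ_I(y).
\end{equation}

\emph{Step 2.} Let $q=-\n_1\log\psi$ and $z_i=y_i-q$. The once differentiated equation reads $\sum_I\la_I\sum_{i\in I}y_i=\n_1\phi=kq\phi$, that is, $\sum_I\la_I\sum_{i\in I}z_i=0$. Expanding $Q_I$, we find
\[
\sum_I\la_IQ_I(y)=\sum_I\la_IQ_I(z)+k(k+1)q^2\phi.
\]
On the other hand, by \eqref{H1} and $\tr T\geq c$,
\[
\n^2_{11}\phi-k\phi=k(k+1)q^2\phi-k\psi^{-k-1}\tau[\psi]_{11}\leq k(k+1)q^2\phi+C\la_1\tr T.
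\]
If $1\in I$, then $z_1$ is the sum of the $k$ numbers $\sum_{i\in I}z_i$ and $-z_j$, $j\in I\setminus\{1\}$. The Cauchy-Schwarz inequality gives $z_1^2\leq k(Q_I(z)-z_1^2)$. Dropping the sets that do not contain $1$, we obtain
\[
\sum_I\la_IQ_I(z)\geq\Big(1+\frac1k\Big)T^{11}\la_1z_1^2.
\]
Inserting these three relations into \eqref{J1} yields
\[
\frac{T^{ii}\n^2_{ii}\la_1}{\la_1}\leq C\tr T+T^{11}\Big(2y_1^2-\Big(1+\frac1k\Big)(y_1-q)^2\Big).
\]
Finally, $\n^2_{ii}b=-\n^2_{ii}\la_1/\la_1+(\n_ib)^2$, and therefore
\[
T^{ii}\n^2_{ii}b\geq\sum_{i\geq2}T^{ii}(\n_ib)^2+T^{11}\Big(\frac{y_1^2}k-4|q||y_1|\Big)-C\tr T.
\]
The bracket is at least $\frac1{2k}y_1^2-8kq^2$, and $|q|\leq\Lambda^2$.
\end{proof}

\begin{lemma}\label{lem:bdry}
Let $M=\St$. For every $\omega\in\Sp^{n-1}$ we have, in polar coordinates,
\[
\limsup_{\ep\downarrow0}\frac{b(\theta,\omega)-b(\theta-\ep,\omega)}\ep\leq n\cot\theta.
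\]
\end{lemma}

\begin{proof}
By \eqref{bdry1}, at the point $(\theta,\omega)$ there is a unit eigenvector $e$ for $\la_1$ which is either tangent to $\partial M$ or equal to $\mu$. Extend it by parallel transport along the meridian. Then $b\geq-\log\tau(e,e)$, with equality at $t=\theta$. So it suffices to show $\n_\mu\tau(e,e)\geq-n\cot\theta\,\la_1$.

If $e$ is tangential, \eqref{bdry2} gives $\n_\mu\tau(e,e)=\cot\theta\,(\tau_{\mu\mu}-\la_1)\geq0$. If $e=\mu$, the differentiated equation, \eqref{bdry2} and \eqref{H2} give
\[
T^{\mu\mu}\n_\mu\tau_{\mu\mu}=\n_\mu\phi-T^{\alpha\beta}\n_\mu\tau_{\alpha\beta}=\n_\mu\phi+\cot\theta\,(k\phi-\la_1\tr T)\geq-\cot\theta\,\la_1\tr T.
\]
In this case $T^{\mu\mu}$ is the largest eigenvalue of $T$, so $\tr T\leq nT^{\mu\mu}$.
\end{proof}

\begin{prop}\label{prop:energy}
We have $\int T^{ij}\n_ib\,\n_jb\leq C\int\si_{k-1}$.
\end{prop}

\begin{proof}
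The distributional Hessian of the semiconvex function $b$ is a measure with non-negative singular part, and $T$ is positive definite and divergence free. Hence Theorem \ref{thm:jacobi} implies
\[
\frac1{2k}\int\eta\,T^{ij}\n_ib\,\n_jb\leq-\int T^{ij}\n_ib\,\n_j\eta+C_1\int\eta\tr T
\]
for every Lipschitz function $\eta\geq0$ vanishing on $\partial M$. On $\Sp^n$ we take $\eta=1$. On $\St$ we take $\eta=\min\{1,(\theta-t)/\ep\}$. Since $b$ is Lipschitz and $T^{\alpha\mu}=0$ on $\partial M$,
\[
-\int T^{ij}\n_ib\,\n_j\eta=\int_{\partial M}T^{\mu\mu}\,\frac{b(\theta,\omega)-b(\theta-\ep,\omega)}\ep+o(1)\quad\text{as }\ep\downarrow0.
\]
The difference quotients are bounded. By Fatou's lemma and Lemma \ref{lem:bdry}, the upper limit of this expression is at most $n\cot\theta\int_{\partial M}T^{\mu\mu}$, which is at most $C\int\tr T$ by \eqref{mink}.
\end{proof}

\section{A priori estimates}\label{sec:est}

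We write $S_k(K,\cdot)$ for the $k$-th area measure of a compact convex set $K\subset\R^{n+1}$. On an open set where $h_K$ is $C^2$, it has the density $\binom nk^{-1}\si_k(\tau[h_K])$; see \cite[Ch. 4, 5]{Sch14}. Geodesic balls in $\Sp^n$ are denoted by $B_r(e)$. The following lemma quantifies the fact that a bounded density rules out flat bodies, cf. \cite[Prop. 10.5]{DHK26}.

\begin{lemma}\label{lem:width}
Let $K$ be a convex body and $e\in\Sp^n$. Suppose that $\operatorname{diam}K\leq N$, that $S_k(K,\Sp^n)\geq N^{-1}$, and that $S_k(K,\cdot)\leq N\,d\si$ on $B_{1/N}(e)$. Then the width $w$ of $K$ in the direction $e$ is bounded below by a positive constant depending only on $n$ and $N$.
\end{lemma}

\begin{proof}
In this proof, constants depend on $n$ and $N$. We may assume $0\in K$. The projection $K'$ of $K$ onto $e^\perp$ is then at Hausdorff distance at most $w$ from $K$. Every $\chi\in C^2(\Sp^n)$ is a difference of two support functions bounded by $C\|\chi\|_{C^2}$. The monotonicity and multilinearity of mixed volumes therefore give
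\begin{equation}\label{lipS}
\Big|\int_{\Sp^n}\chi\,dS_k(K,\cdot)-\int_{\Sp^n}\chi\,dS_k(K',\cdot)\Big|\leq C\|\chi\|_{C^2}\,w.
\end{equation}
For a polytope $P\subset e^\perp$, the measure $S_k(P,\cdot)$ is a positive combination of the $(n-k)$-dimensional Hausdorff measures on the spherical images of its $k$-faces. The normal cone of each face contains the line $\R e$. Hence $B_r(e)$ carries the same fraction of the total mass as a ball of radius $r$ does in $\Sp^{n-k}$. By the weak continuity of area measures,
\[
S_k(K',B_r(e))\geq c\,r^{n-k}S_k(K',\Sp^n),\qquad0<r<1.
\]
Now let $2r<\min\{1,1/N\}$. Apply \eqref{lipS} to $\chi=1$ and to a cut-off function which equals $1$ on $B_r(e)$ and is supported in $B_{2r}(e)$. This gives
\[
c\,r^{n-k}(N^{-1}-Cw)\leq Cr^n+Cr^{-2}w.
\]
Since $k\geq1$, we can fix $r$ so that $Cr^n\leq\frac12cN^{-1}r^{n-k}$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:C0}
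After adding a linear function to $s$, which is horizontal if $M=\St$, we have $c\leq s\leq C$. Moreover, $\int\si_j\leq C$ for $0\leq j\leq n$, and there is a set $\mathcal G\subset M$ of measure at least $c$ on which $b\leq C$.
\end{lemma}

\begin{proof}
Let $K$ be the convex body determined by $s$. We first place the origin in $\inte\Omega$, or in $\inte K$ in the closed case, so that $s>0$. By the first identity in \eqref{mink}, which holds on $\Sp^n$ with $\ell=1$,
\[
\int s\leq C\int s\si_{k-1}\leq C\int\ell\phi\leq C.
\]
For $y\in K$ we have $\int s\geq\int\max\{\ip xy,0\}\geq c|y|$, where in the capillary case we used $y_{n+1}\geq0$. So $\operatorname{diam}K\leq C$. The same identity with $j$ in place of $k$ now gives $\int\si_j\leq C$ by induction on $j$.

If $\theta<\pi/2$, Lemma \ref{lem:width} with $e=E$ provides $y\in K$ with $y_{n+1}\geq c$. Translate horizontally so that $y'=0$. Then $s\geq y_{n+1}\cos\theta\geq c$, and so $\Omega$ contains a ball of radius $c$ about the origin. If $M=\Sp^n$, Lemma \ref{lem:width} applies in all directions, and $K$ contains a ball of radius $c$ by Steinhagen's inequality. We move its centre to the origin. If $\theta=\pi/2$, we argue in the same way for the union of $K$ and its mirror image, whose support function is $C^2$. By symmetry, the ball can be centred on $E^\perp$.

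In all cases $c\leq s\leq C$, and the area $\int\si_n$ of the hypersurface is at least $c$. Since $\si_n\leq C$, it follows that $\si_n\geq c$ on a set of measure at least $c$. By Chebyshev's inequality, $\si_{n-1}\leq C$ on a subset $\mathcal G$ with at least half of this measure. There $\la_1^{-1}\leq\si_{n-1}/\si_n\leq C$.
\end{proof}

From now on $s$ is normalized as in Lemma \ref{lem:C0}. This does not affect \eqref{H1} or \eqref{H2}.

\begin{lemma}\label{lem:ABP}
There is a set $\mathcal A\subset M$ of measure at least $c$ on which $b\geq\max_Mb-C$.
\end{lemma}

\begin{proof}
Let $B=(2+n\cot\theta)/\sin\theta$ on the cap and $B=0$ on the sphere. Put
\[
W=b-As+Bx_{n+1},\qquad A=\frac{C_1+B+2}{\min s}\leq C.
\]
Since $T^{ij}\n^2_{ij}s=k\phi-s\tr T$, Theorem \ref{thm:jacobi} gives
\begin{equation}\label{LW}
T^{ij}\n^2_{ij}W\geq2\tr T-Ak\phi\quad\text{almost everywhere.}
\end{equation}
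Let $\mathcal A$ be the compact set of points at which $W+\ip{y}{\cdot}$ attains its maximum over $M$ for some $y\in\R^{n+1}$ with $|y|\leq1$. On $\mathcal A$ we have $W\geq\max W-2$, hence $b\geq\max b-C$. By Lemma \ref{lem:bdry}, the upper outward derivative of $W+\ip y\cdot$ at a boundary point is at most
\[
n\cot\theta-As\cot\theta-B\sin\theta+1\leq-1.
\]
Thus $\mathcal A$ does not meet $\partial M$.

At almost every point of $\mathcal A$, the matrix $P=\bar g-\n^2W$ is non-negative, and \eqref{LW} reads
\[
T^{ij}P_{ij}+\tr T\leq Ak\phi\leq C.
\]
In particular $\si_{k-1}\leq C$ at such a point. As $\si_k\leq\binom nk\la_{n-k+1}\si_{k-1}$, we get $\la_{n-k+1}\geq c$, and then $T^{ii}\geq\la_{n-k+1}^{k-1}\geq c$ for all $i$. Hence $\tr P\leq C$, so $|\n^2W|\leq C$ almost everywhere on $\mathcal A$.

The function $W$ is semiconvex, and at the points of $\mathcal A$ it is touched from above by functions with bounded $C^2$ norm. So it is differentiable at these points and $\n W|_{\mathcal A}$ is Lipschitz. The map
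\[
\mathcal A\times[-1,1]\to\R^{n+1},\qquad(x,r)\mapsto rx-\n W(x),
\]
covers the unit ball: if $x$ is a maximum point for $y$, then $y$ is the image of $(x,\ip xy)$. Its Jacobian is $|\det(r\bar g-\n^2W)|\leq C$ almost everywhere. The area formula gives $|\mathcal A|\geq c$.
\end{proof}

\begin{thm}\label{thm:C2}
Under the assumptions \eqref{H1} and \eqref{H2}, we have $c\,\bar g\leq\tau[s]\leq C\bar g$.
\end{thm}

\begin{proof}
Every eigenvalue of $T$ is at least $\si_{k-1}(\la|n)\geq c\,\si_k/\la_n\geq c/\si_1$. By Proposition \ref{prop:energy} and Lemma \ref{lem:C0},
\[
\int|\n b|\leq C\Big(\int\si_1\Big)^{\frac12}\Big(\int T^{ij}\n_ib\,\n_jb\Big)^{\frac12}\leq C.
\]
With the sets from Lemmas \ref{lem:C0} and \ref{lem:ABP}, the $L^1$ Poincar\'e inequality on $M$ yields
\[
|\mathcal A|\,|\mathcal G|\,(\max b-C)\leq\int_M\int_M|b(x)-b(y)|\leq C\int|\n b|\leq C.
\]
Hence $\la_1\geq c$. The upper bound follows from $\la_n\la_1^{k-1}\leq\si_k$.
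\end{proof}

\begin{prop}\label{prop:C2a}
For each $\alpha\in(0,1)$, the norm $\|s\|_{C^{2,\alpha}(M)}$ is bounded in terms of $n$, $\theta$, $\Lambda$ and $\alpha$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:C0} and Theorem \ref{thm:C2}, $\|s\|_{C^2}\leq C$. We reduce the boundary estimate to the interior one. Near a boundary point, use coordinates $\xi^1,\dots,\xi^{n-1}$ on $\Sp^{n-1}$ together with $\xi^n=\theta-t$. The function $v=s/\ell$ satisfies $\partial_nv=0$ on $\{\xi^n=0\}$. We can write $\tau_{ij}=\ell\,\partial^2_{ij}v+P_{ij}$, where $P$ is linear in $(v,\partial v)$ with smooth coefficients, so that $\|P\|_{C^{0,1}}\leq C$. For $j<n$ we have $\bar g_{jn}=0$, and $P_{jn}=0$ on $\{\xi^n=0\}$ by \eqref{bdry1}. Reflect these entries $P_{jn}$ oddly, and reflect the other entries of $P$, as well as $v,\ell,\psi,\bar g_{ij}$, evenly. Then $v\in C^{2,1}$ solves
\[
\si_k^{\frac1k}\Big(\bar g^{-\frac12}\big(\ell\,\partial^2v+P\big)\bar g^{-\frac12}\Big)=\frac1\psi
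\]
in a full ball, and $\bar g,\ell,P,\psi$ have Lipschitz norm at most $C$. The equation has the same form in interior charts.

The argument of $\si_k^{1/k}$ lies in a fixed compact set of positive definite matrices. We may replace $\si_k^{1/k}$ by the infimum of its tangent planes over this set, which is a concave, uniformly elliptic operator. The estimates of Evans, Krylov and Caffarelli for such operators with H\"older dependence on $\xi$ \cite[Thms. 6.6, 8.1]{CC95} bound $v$ in $C^{2,\alpha_0}$ on a smaller ball, for some $\alpha_0>0$. Each first derivative of $v$ then solves a uniformly elliptic linear equation with $C^{\alpha_0}$ coefficients and bounded right-hand side. The $W^{2,p}$ estimate \cite[Thm. 9.11]{GT01} bounds $v$ in $W^{3,p}$ for all $p<\infty$, which gives the claim.
\end{proof}

\begin{rem}\label{rem:Lp}
The form of \eqref{H1} covers the $L_p$ equation $\si_k(\tau[s])=fs^{p-1}$, $p\geq1$, under the usual assumption that $\chi=f^{-1/(p+k-1)}$ satisfies $\tau[\chi]\geq0$ and, on the cap, $\n_\mu\chi\leq\cot\theta\,\chi$. Indeed, here $\psi=\chi^{1+a}s^{-a}$ with $a=(p-1)/k$, and
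\[
\tau[\psi]=(1+a)\Big(\frac\chi s\Big)^a\tau[\chi]-a\Big(\frac\chi s\Big)^{1+a}\tau[s]+a(1+a)\psi\,\Big(d\log\frac\chi s\Big)^{\otimes2}.
\]
The gradients of $s$ and $\chi$ are controlled by convexity, cf. Lemma \ref{lem:class}. So a smooth, positive, strictly convex solution satisfies \eqref{radii} with $C$ depending only on $n,\theta,p$ and positive upper and lower bounds for $f$ and $s$.
\end{rem}

\section{Continuity method}\label{sec:cont}

In this section $\theta\in(0,\frac\pi2]$. The next lemma extends the recentring in \cite[Sec. 4]{HIS25} from capillary functions to all of $\mathcal S$.

\begin{lemma}\label{lem:centre}
For every $\psi\in\mathcal S$ there is a unique $z=z(\psi)\in\R^n$ such that $\tilde\psi=\psi-\ip z{x'}$ is positive and $\tilde\psi^{-k}$ is balanced. We have $\tilde\psi\in\mathcal S$, and $z(\psi)$ is continuous with respect to uniform convergence.
\end{lemma}

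\begin{proof}
Let $\psi=h_L|_{\St}$ with $L\subset\Hs$. The set
\[
Z=\{z\in\R^n:\ \psi-\ip z{x'}>0\text{ on }\St\}
\]
is open, bounded, convex and non-empty, and $\overline Z$ is given by the non-strict inequality. For $y\in L$ and $x\in\St$ we have $x_{n+1}y_{n+1}\geq0$, so $\ip{y'}{x'}\leq\psi(x)$. Thus
\begin{equation}\label{proj}
y'\in\overline Z\quad\text{for all }y\in L.
\end{equation}
Let $\Psi$ be a primitive of $-r^{-k}$ on $(0,\infty)$, set $\Psi(0)=\infty$, and define
\[
\mathcal F(z)=\int\Psi\big(\psi-\ip z{x'}\big),\qquad z\in\overline Z.
\]
This function is convex and, by Fatou's lemma, lower semicontinuous, so it attains its minimum. In $Z$ it is smooth with positive definite Hessian, and its critical points are the points we are looking for. This proves uniqueness. Continuity follows from the implicit function theorem, and $\tilde\psi$ is the support function of $L-(z,0)$. It remains to exclude a minimum point on $\partial Z$.

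Suppose there is one. After a horizontal translation of $L$ it is the origin, and now $\psi\geq0$. Let $N$ be the set of outer unit normals of $\overline Z$ at $0$. Since $Z\neq\emptyset$, we have $0\notin\conv N$. Let $e$ be the direction of the point of $\conv N$ nearest to $0$. Then $e\in N$, and $\ip e\nu>0$ for all $\nu\in N$. The latter implies, by the separation theorem, that $-re\in Z$ for small $r>0$.

Write $x_e=\ip{x'}e$, and let $x^-$ be the mirror image of $x$ in $\{x_e=0\}$. By \eqref{proj} and $e\in N$, the set $L$ lies in $\{y_e\leq0\}$. Hence
\[
\psi(x^-)\geq\psi(x)\quad\text{whenever }x_e>0.
\]
Equality cannot hold for all such $x$, for then the open set $Z\subset\{\ip{\cdot}{e}<0\}$ would be symmetric with respect to $e^\perp$. For small $r>0$,
\[
\frac d{dr}\mathcal F(-re)=\int_{\{x_e>0\}}\Big(\big(\psi(x^-)-rx_e\big)^{-k}-\big(\psi(x)+rx_e\big)^{-k}\Big)x_e\,d\si.
\]
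As $r\downarrow0$, the integrand decreases to a function which is non-positive, and negative on a non-empty open set. By monotone convergence, $\mathcal F(-re)$ is strictly decreasing for small $r>0$. Convexity gives $\lim_{r\downarrow0}\mathcal F(-re)\leq\mathcal F(0)$. So $\mathcal F(-re)<\mathcal F(0)$ for small $r>0$, a contradiction.
\end{proof}

Fix $\alpha\in(0,1)$ and consider the Banach spaces
\[
\mathcal B_2=\Big\{\phi\in C^\alpha(\St):\int\phi\,x'=0\Big\},\qquad\mathcal B_1=\big\{s\in C^{2,\alpha}(\St)\cap\mathcal B_2:\ s\text{ is capillary}\big\}.
\]

\begin{lemma}\label{lem:open}
The set $\mathcal U=\{\si_k(\tau[s]):s\in\mathcal B_1,\ \tau[s]>0\}$ is open in $\mathcal B_2$.
\end{lemma}

\begin{proof}
Let $s\in\mathcal B_1$ with $\tau[s]>0$. By the Schauder theory of oblique problems \cite[Sec. 6.7]{GT01}, the linearization $v\mapsto T^{ij}\tau[v]_{ij}$ is a Fredholm operator of index zero from the capillary functions in $C^{2,\alpha}$ to $C^\alpha$. By Lemma \ref{lem:unique}, its kernel is the $n$-dimensional space of horizontal linear functions, which is a complement of $\mathcal B_1$. By \eqref{green}, its range lies in $\mathcal B_2$, which has codimension $n$. So it maps $\mathcal B_1$ isomorphically onto $\mathcal B_2$, and the inverse function theorem applies.
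\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equivalence stated in (2) is Lemma \ref{lem:class}, and uniqueness is Lemma \ref{lem:unique}. Let $\psi=\phi^{-1/k}\in\mathcal S$, and assume first that $\psi$ is smooth. For $a\in[0,1]$ put
\[
\psi_a=1-a+a\psi-\ip{z_a}{x'},\qquad z_a=z(1-a+a\psi).
\]
By Lemma \ref{lem:centre}, $\psi_a\in\mathcal S$, $\psi_0=1$, $\psi_1=\psi$, and $a\mapsto\psi_a^{-k}$ is a continuous path in $\mathcal B_2$. The set of $a$ with $\psi_a^{-k}\in\mathcal U$ is open by Lemma \ref{lem:open}. It contains $0$, where the solution is a multiple of $\ell$. For $a$ in this set, the solution is smooth by Schauder theory, and \eqref{H1}, \eqref{H2} hold with $\Lambda$ independent of $a$. By Theorem \ref{thm:C2} and Proposition \ref{prop:C2a}, the set is closed. Hence it contains $1$. By Lemma \ref{lem:class}, for $a=1$ we can take $\Lambda$ depending only on $\theta$, $\min\psi$ and $\max\psi$, which proves \eqref{radii}.

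In general, let $\psi=h_L|_{\St}$. Approximate $L$ in the Hausdorff metric by convex bodies with smooth support functions \cite[Sec. 3.4]{Sch14}, and translate them slightly upwards so that they lie in $\Hs$. This gives smooth $\psi_j\in\mathcal S$ with $\psi_j\to\psi$ uniformly. Since $z(\psi_j)\to z(\psi)=0$, we may assume that $\psi_j^{-k}$ is balanced. Theorem \ref{thm:C2} and Proposition \ref{prop:C2a} apply to the corresponding solutions, with $\Lambda$ depending only on $\theta$, $\min\psi$ and $\max\psi$ for large $j$. A subsequence converges in $C^2$ to a solution with the stated properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nbhd}]
By Lemma \ref{lem:class} and Blaschke's selection theorem, the functions satisfying (1), (2) and $\Lambda^{-1}\leq\phi\leq\Lambda$ are uniformly Lipschitz and form a compact subset of $\mathcal B_2$. By Theorem \ref{thm:main} this subset lies in the open set $\mathcal U$, so it has positive distance from $\mathcal B_2\setminus\mathcal U$.
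\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Approximate $\psi=\phi^{-1/k}$ uniformly by smooth support functions $\psi_j$. The map $z\mapsto\int_{\Sp^n}(\psi-\ip zx)^{-k}x\,d\si$ vanishes at $z=0$ and has a positive definite derivative there. By the implicit function theorem, after subtracting linear functions which tend to zero, we have $\int_{\Sp^n}\psi_j^{-k}x\,d\si=0$. By \cite{GM03,STW04}, there are smooth functions $s_j$ with $\tau[s_j]>0$ and $\si_k(\tau[s_j])=\psi_j^{-k}$. Since $|\n\psi_j|\leq\max\psi_j$, Theorem \ref{thm:C2} and Proposition \ref{prop:C2a} apply uniformly in $j$, and we pass to the limit as before.
\end{proof}

\section{Non-existence}\label{sec:non}

We begin with some rotationally symmetric functions. Let $G\in C^\infty(\R)$ be a multiple of $p$ for large $p$. Then
\[
u_G=\sin t\,G(\cot t)=|x'|\,G\Big(\frac{x_{n+1}}{|x'|}\Big)
\]
is smooth on $\St$. With $p=\cot t$, we have $D_{n+1}u_G=G'(p)$, and the eigenvalues of $\tau[u_G]$ are
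\begin{equation}\label{eig}
\frac{G''(p)}{\sin^3t}\qquad\text{and}\qquad\frac{G(p)-pG'(p)}{\sin t}.
\end{equation}
If $G$ is convex and equals a non-negative constant near $-\infty$, then $\tau[u_G]\geq0$. Indeed, $G-pG'$ is then non-decreasing for $p<0$, non-increasing for $p>0$, and non-negative near $\pm\infty$.

Let $H$ be the convolution of $\max\{p,0\}$ with an even mollifier that is positive exactly on $(-1,1)$. For small $\delta>0$, let $v_\delta=u_G$ with $G(p)=1+\frac12H(2\delta p-2)$. Then $v_\delta$ is a positive capillary function with $\tau[v_\delta]\geq0$. It satisfies $v_\delta\geq\sin t$, with equality where $\cot t\leq1/(2\delta)$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\eta\in C^\infty(\R)$ be non-increasing, with $\eta(\cot\theta)>0$ and $\eta(p)=0$ for large $p$. In case (a) choose $\eta$ convex, so that $\tau[u_\eta]\geq0$ by \eqref{eig} and $p\geq0$. In case (b) choose $\eta$ with $\eta'(\cot\theta)=0$, so that $u_\eta$ is capillary. Put $\psi=v_\delta+\kappa u_\eta$. Since $\psi\geq\sin t$ and $u_\eta$ vanishes near $E$, we can fix $\kappa>0$ so that (a), respectively (b), holds for all small $\delta$. As $k<n$, dominated convergence gives
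\begin{align*}
\lim_{\delta\to0}\,(n-k)\int\psi^{-k}x_{n+1}&=|\Sp^{n-1}|\int_0^\theta\big(1+\kappa\eta(\cot t)\big)^{-k}\,d(\sin^{n-k}t)\\
&>|\Sp^{n-1}|\big(1+\kappa\eta(\cot\theta)\big)^{-k}\sin^{n-k}\theta=\sin\theta\int_{\partial\St}\psi^{-k}.
\end{align*}
So \eqref{nec} fails for small $\delta$.
\end{proof}

For obtuse angles we construct data for which \eqref{base} forces the base $\Omega$ to shrink to a point, while a comparison with the mirror image of the solution shows that it cannot.

\begin{proof}[Proof of Theorem \ref{thm:obtuse}]
\emph{Step 1: A symmetry group.} Define a polynomial on $\R^n$ by
\[
P=x_1x_2(x_1^2-x_2^2)\quad\text{if }n=2,\qquad P=\prod_{1\leq i<j\leq n}(x_i^2-x_j^2)\quad\text{if }n\geq3.
\]
Every signed permutation of $x_1,\dots,x_n$ maps $P$ to $\pm P$. Let $\Gamma$ be the subgroup of index two that preserves $P$, and let $R\notin\Gamma$ be the exchange of $x_1$ and $x_2$. For $n=2$, $\Gamma$ is the rotation group of the square. For $n\geq3$, it is generated by the sign changes and the even permutations. We note:
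\begin{enumerate}
\item[(i)] $-\mathrm{id}\in\Gamma$;
\item[(ii)] every zero of $P$ is fixed by an element of $R\Gamma$;
\item[(iii)] $|x'|_\infty=\max_{i\leq n}|x_i|$ is linear near every point where $P\neq0$;
\item[(iv)] for $y\in\R^n$, the set $\conv(\Gamma y)$ contains the ball of radius $|y|/n$ about $0$.
\end{enumerate}
For (iv), the convex hull is a square if $n=2$, and it contains the cross-polytope of circumradius $|y|_\infty$ if $n\geq3$.

\emph{Step 2: The data.} Write $J(\psi)=\int\psi^{-k}x_{n+1}$. As $\delta\to0$, $J(v_\delta)$ tends to $|\Sp^{n-1}|\sin^{n-k}\theta/(n-k)$ if $k<n$, and to $\infty$ if $k=n$. Hence $\psi^+=v_\delta+\kappa\ell$ satisfies $J(\psi^+)>0$ for suitable $\delta,\kappa>0$. Next, let $G(p)=H(2p/|\cot\theta|)$. Then $u_G\geq0$ vanishes near $\partial\St$, where $x_{n+1}<0$, and is positive on the closed upper hemisphere. Hence $\psi^-=u_G+\kappa\ell$ satisfies $J(\psi^-)<0$ for small $\kappa>0$. Both $\psi^\pm$ are positive, rotationally symmetric capillary functions with $\tau[\psi^\pm]>0$.

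Let $\beta(t)\geq0$ be smooth, with $\beta=0$ near $t=0$ and $\beta=1$ near $t=\theta$. For $a\in[0,1]$ put
\[
\psi_a=(1-a)\psi^++a\psi^--\ep\,\beta(t)\sin t\,P(\omega).
\]
These functions are capillary and $\Gamma$-invariant, hence even by (i). Fix $\ep>0$ so small that $\psi_a>0$ and $\tau[\psi_a]>0$ for all $a$, and $J(\psi_0)>0>J(\psi_1)$. Let $a_*$ be the first zero of $a\mapsto J(\psi_a)$. For $a<a_*$, the function $\phi=\psi_a^{-k}$ satisfies the first inequality in \eqref{nec}. It also satisfies the second, because integration by parts gives
\[
\sin\theta\int_{\partial\St}\phi-(n-k)\int\phi\,x_{n+1}=k\int\psi_a^{-k-1}D_{n+1}\psi_a,
\]
and $D_{n+1}\psi_a$ is the height function of the capillary hypersurface with support function $\psi_a$.

So if the theorem is false, there are $a_j\uparrow a_*$ and solutions $s_j$ of \eqref{CM} for $\phi_j=\psi_{a_j}^{-k}$. Normalize them by $\int s_jx'=0$. By Lemma \ref{lem:unique}, $s_j$ and the base $\Omega_j$ are $\Gamma$-invariant. By (iv), $0\in\inte\Omega_j$, so $s_j>0$. By \eqref{base}, $V_k(\Omega_j)\to0$, and then (iv) shows that $\Omega_j$ shrinks to the origin. Thus
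\begin{equation}\label{collapse}
\max_{\partial\St}s_j\to0.
\end{equation}

\emph{Step 3: For every compact $Y\subset\inte\St$ we have $\liminf_j\min_Ys_j>0$.} Otherwise, along a subsequence, $s_j(y_j)\to0$ with $y_j\to y\in\inte\St$. Let $\hat s_j\geq0$ be the support function of $\widehat\Sigma_j$ on $\R^{n+1}$. By \eqref{collapse} and convexity, $\hat s_j\to0$ uniformly on the solid cone $N=\conv(\{0\}\cup\partial\St)$. By subadditivity, $\hat s_j\to0$ locally uniformly on $y+\inte N$. This open set has $y$ in its closure. By homogeneity, $s_j\to0$ uniformly on some small closed geodesic ball in $\inte\St$. Let $d$ be the distance to its centre, and let $r>0$. For large $j$, the function $s_j-rd^2$ has an interior maximum in this ball, and $\tau[s_j]\leq3r\bar g$ there. For small $r$, this contradicts $\inf_j\min\phi_j>0$.

From now on we drop the index $j$, and we put $s^*=s\circ R$ and $\phi^*=\phi\circ R$.

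\emph{Step 4: We have $s\leq s^*$ on $\{P(x')\geq0\}$.} On this set $\phi\geq\phi^*$. By (ii), $s=s^*$ on $\{P=0\}$, and by (i), $\n s=\n s^*=0$ at $E$. So $(s-s^*)/|x'|_\infty$ extends continuously to $\St$ and vanishes on $\{P=0\}$. Suppose that its maximum $m$ over $\{P\geq0\}$ is positive. By (iii), near any point where the maximum is attained, the function $v=s-s^*-m|x'|_\infty\leq0$ is $C^2$, satisfies the Robin condition, and solves
\[
A^{il}\tau[v]_{il}=\phi-\phi^*\geq0.
\]
Here $A>0$ is the average of $\partial\si_k/\partial\tau$ over the segment from $\tau[s^*]$ to $\tau[s]$. As $v\leq0$, we get $A^{il}\n^2_{il}v\geq0$. At a boundary zero of $v$ we have $\n_\mu v=0$. By the strong maximum principle and Hopf's lemma, $v$ vanishes near the maximum point. The set of maximum points is therefore open and closed in $\St$. This is impossible, since it lies in $\{P>0\}$.

\emph{Step 5: A barrier.} Choose $\omega_0\in\Sp^{n-1}$ with $P(\omega_0)>0$, and let $x_0=(\sin\theta\,\omega_0,\cos\theta)$. Fix $\rho>0$ so small that $P>0$, $\beta=1$ and $\ip{x'}{\omega_0}>0$ on $U=\St\cap\overline{B_\rho(x_0)}$. There is $\gamma>0$, independent of $j$, with
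\begin{equation}\label{gap}
\phi>(1+\gamma)^k\phi^*\quad\text{on }U.
\end{equation}
For $\eta>0$, consider the linear function
\[
l(x)=\sin\theta\,x_{n+1}-\cos\theta\,\ip{x'}{\omega_0}+\eta\ip x{x_0}.
\]
On $\partial\St$, its first two terms add up to $\sin\theta\cos\theta\,(1-\ip\omega{\omega_0})$. Since $\theta$ is obtuse, this is negative except at $x_0$. So we can fix $\eta$ such that
\[
l(x_0)=\eta>0,\qquad D_{n+1}l>0,\qquad l<0\ \text{ on }\partial\St\cap\partial B_\rho(x_0).
\]
Then $Y=\St\cap\partial B_\rho(x_0)\cap\{l\geq0\}$ is a compact subset of $\inte\St$. By Step 3, applied to $RY$, and by Step 4, there is $c_0>0$ such that for all large $j$
\[
w:=s-(1+\gamma)s^*+c_0l\leq-\gamma s^*+c_0l\leq0\quad\text{on }\St\cap\partial B_\rho(x_0).
\]
We claim that $w\leq0$ in $U$. Otherwise $w/\ip{x'}{\omega_0}$ attains a positive maximum $m$ at a point of $\St\cap B_\rho(x_0)$, and $\tilde w=w-m\ip{x'}{\omega_0}$ has the local maximum $0$ there. If this point is interior, then $\tau[s]\leq(1+\gamma)\tau[s^*]$ at it, which contradicts \eqref{gap}. If it lies on $\partial\St$, then \eqref{vertical} gives
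\[
0\leq\n_\mu\tilde w=\n_\mu\tilde w-\cot\theta\,\tilde w=-\frac{c_0D_{n+1}l}{\sin\theta}<0.
\]
This proves the claim. At $x_0$ it gives $(1+\gamma)s(Rx_0)\geq c_0\eta$ for all large $j$, in contradiction to \eqref{collapse}.
\end{proof}

\begin{thebibliography}{MWWX24}

\bibitem[Ber69]{Ber69} C. Berg, \textit{Corps convexes et potentiels sph\'eriques}, Mat.-Fys. Medd. Danske Vid. Selsk. \textbf{37}(1969), 64 pp.

\bibitem[BCD17]{BCD17} S. Brendle, K. Choi, P. Daskalopoulos, \textit{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. \textbf{219}(2017): 1--16.

\bibitem[BIS23]{BIS23} P. Bryan, M. N. Ivaki, J. Scheuer, \textit{Constant rank theorems for curvature problems via a viscosity approach}, Calc. Var. Partial Differ. Equ. \textbf{62}, 98 (2023).

\bibitem[CC95]{CC95} L. A. Caffarelli, X. Cabr\'e, \textit{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ. 43, Providence, 1995.

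\bibitem[DHK26]{DHK26} E. Dare, D. Hug, M. Kiderlen, \textit{A variational criterion for the mixed Christoffel-Minkowski problem}, arXiv:2612.31245, (2026).

\bibitem[Fir67]{Fir67} W. J. Firey, \textit{The determination of convex bodies from their mean radius of curvature functions}, Mathematika \textbf{14}(1967): 1--13.

\bibitem[Fir70]{Fir70} W. J. Firey, \textit{Intermediate Christoffel-Minkowski problems for figures of revolution}, Israel J. Math. \textbf{8}(1970): 384--390.

\bibitem[GT01]{GT01} D. Gilbarg, N. S. Trudinger, \textit{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem[GM03]{GM03} P. Guan, X.-N. Ma, \textit{The Christoffel-Minkowski problem. I. Convexity of solutions of a Hessian equation}, Invent. Math. \textbf{151}(2003): 553--577.

\bibitem[GN17]{GN17} P. Guan, L. Ni, \textit{Entropy and a convergence theorem for Gauss curvature flow in high dimension}, J. Eur. Math. Soc. \textbf{19}(2017): 3735--3761.

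\bibitem[GX18]{GX18} P. Guan, C. Xia, \textit{$L^p$ Christoffel-Minkowski problem: the case $1<p<k+1$}, Calc. Var. Partial Differ. Equ. \textbf{57}, 69 (2018).

\bibitem[HIS25]{HIS25} Y. Hu, M. N. Ivaki, J. Scheuer, \textit{Capillary Christoffel-Minkowski problem}, arXiv:2504.09320, (2025).

\bibitem[Iva19]{Iva19} M. N. Ivaki, \textit{Deforming a hypersurface by principal radii of curvature and support function}, Calc. Var. Partial Differ. Equ. \textbf{58}, 1 (2019).

\bibitem[LL26]{LL26} G. Li, M. Liu, \textit{The capillary $L_p$ dual Christoffel-Minkowski problem for $1<p<q\leq k+1$ with $1\leq k\leq n$}, arXiv:2609.37258, (2026).

\bibitem[MWZ26]{MWZ26} D. Ma, P. Wang, H. Zhu, \textit{The capillary Orlicz-Christoffel-Minkowski flows}, arXiv:2611.18265, (2026).

\bibitem[MWW25a]{MWW25a} X. Mei, G. Wang, L. Weng, \textit{The capillary Minkowski problem}, Adv. Math. \textbf{469}(2025): 110230.

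\bibitem[MWW25b]{MWW25b} X. Mei, G. Wang, L. Weng, \textit{The capillary Christoffel-Minkowski problem}, arXiv:2512.16655, (2025).

\bibitem[MWWX24]{MWWX24} X. Mei, G. Wang, L. Weng, C. Xia, \textit{Alexandrov-Fenchel inequalities for convex hypersurfaces in the half-space with capillary boundary, II}, arXiv:2408.13655, (2024).

\bibitem[MU26]{MU26} F. Mussnig, J. Ulivelli, \textit{A parallel body criterion for the Christoffel-Minkowski problem}, arXiv:2612.22424, (2026).

\bibitem[Sch14]{Sch14} R. Schneider, \textit{Convex bodies: the Brunn-Minkowski theory}, second expanded edition, Cambridge University Press, Cambridge, 2014.

\bibitem[STW04]{STW04} W.-M. Sheng, N. S. Trudinger, X.-J. Wang, \textit{Convex hypersurfaces of prescribed Weingarten curvatures}, Comm. Anal. Geom. \textbf{12}(2004): 213--232.

\bibitem[SW20]{SW20} G. Sz\'ekelyhidi, B. Weinkove, \textit{Weak Harnack inequalities for eigenvalues and constant rank theorems}, arXiv:2010.10692, (2020).

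\bibitem[WY09]{WY09} M. Warren, Y. Yuan, \textit{Hessian estimates for the sigma-2 equation in dimension 3}, Comm. Pure Appl. Math. \textbf{62}(2009): 305--321.

\bibitem[ZZ26]{ZZ26} X. Zhou, R. Zhu, \textit{Rigidity for convex entire solutions to the $k$-Hessian equation}, arXiv:2609.20445, (2026).

\end{thebibliography}

\end{document}
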